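# Summation in finite terms over P-recursive fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng, Kauers and Li asked for an algorithm deciding whether the indefinite sum of a rational expression in P-recursive sequences is again such an expression. We show that this problem is decidable. More generally, we solve parameterized linear recurrences of any order in any field generated by P-recursive elements and by nested sums and products over them. No hypothesis on constants, algebraic independence or Galois groups is needed. The proof presents a Picard–Vessiot field as a tower of sums and products over the function field of a flag variety. Its main step is an effective degree bound for invariant lines over that variety.

## 1. Introduction

Throughout, $C$ is the algebraic closure of an explicitly given finitely generated field of characteristic zero, and $K=C(x)$ with $\sigma x=x+1$. The constants of a difference field $F$ are denoted $F^\sigma$.

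Chen, Feng, Kauers and Li [7] model rational expressions in a P-recursive sequence by a field $F=K(t_1,\dots,t_n)$ with $\sigma t=At$, where $A\in\mathrm{GL}_n(K)$. They ask how to decide, for $f\in F$, whether $\sigma g-g=f$ has a solution $g\in F$.

### Previous results

- Rational and hypergeometric summation are due to Abramov [1] and Gosper [14]. The algorithms of Abramov–van Hoeij [3] and Chyzak [8] handle P-recursive summands, but do not allow general P-recursive sequences in denominators.
- Karr [18] solved first-order recurrences in towers of sums and products. Abramov, Bronstein, Petkovšek and Schneider [2] extended this to all orders and to hypergeometric solutions. See [4, 12] for rings that also contain products of roots of unity. Every generator of these towers satisfies a first-order recurrence. The hybrid method of [5] admits further holonomic sequences, which must enter linearly.
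- Hou–Wei [17] and Du–Wei [9] treat classes of first-order equations when $A$ is constant and diagonalizable.
- For nonconstant $A$, and assuming $F^\sigma=C$, the paper [7] bounds the "normal" part of the denominator of $g$. It leaves open the computation of the *special* polynomials, which are those dividing one of their own nontrivial shifts. It therefore gives no decision procedure.
- Feng [10] computes difference Galois groups over $\overline{\mathbb Q}(x)$. This does not directly apply to our problem, since a quotient of P-recursive sequences is usually not P-recursive.

### New results

Call a difference field **admissible** if it has the form
$$F=K(t_1,\dots,t_n)(z_1)\cdots(z_l),$$
where $\sigma t=At$ with $A\in \mathrm{GL}_n(K)$, and for each $i$ either $\sigma z_i/z_i$ or $\sigma z_i-z_i$ lies in the preceding field. The field is given by these recurrences and the ideal of relations among its generators. The generators may be algebraically dependent, and $F^\sigma$ may be larger than $C$.

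**Theorem A.** There is an algorithm that, given an admissible field $F$, computes generators of $F^\sigma$ over $C$. Given also $a_0,\dots,a_m\in F$, not all zero, and $f_1,\dots,f_d\in F$, it computes an $F^\sigma$-basis of the solutions $(g,c_1,\dots,c_d)\in F\times(F^\sigma)^d$ of
$$a_m\sigma^m g+\dots+a_1\sigma g+a_0g=c_1f_1+\dots+c_df_d .$$

The question of [7] is the case $\sigma g-g=cf$ with $l=0$. Theorem A also covers the parameterized equations of creative telescoping.

A *ΠΣ-tower* is a chain of transcendental extensions by elements like the $z_i$ above that creates no new constants. A *Picard–Vessiot field* is the fraction field of a Picard–Vessiot ring over $K$ that is a domain.

**Theorem B.** Every ΠΣ-tower over a Picard–Vessiot field is σ-computable in the sense of [2]. In particular, one can compute all hypergeometric solutions of any linear recurrence over such a field.

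The next theorem answers the question for actual sequences. Their algebraic relations are not part of the input.

**Theorem C.** Let $u(j)\in C^n$ be given by $u(j_0)$ and $u(j+1)=A(j)u(j)$, where $A\in\mathrm{GL}_n(K)$ is defined and invertible at all integers $j\ge j_0$. Let $P,Q\in C[x,t]$, and suppose that $Q(j,u(j))\ne0$ for $j\ge j_0$. One can decide whether there are $U,V\in C[x,t]$ such that, for all large $j$,
$$V(j,u(j))\neq0\quad\text{and}\quad\sum_{i=j_0}^{j-1}\frac{P(i,u(i))}{Q(i,u(i))}=\frac{U(j,u(j))}{V(j,u(j))}.$$

**Theorem D.** In the setting of [7], where $F=K(t)$ is a rational function field with $F^\sigma=C$, one can compute all irreducible special polynomials, up to factors in $K^*$.

These are decidability results. Several steps use exhaustive search, and we make no claim about complexity.

### Method

The subfield of a Picard–Vessiot field fixed by a Borel subgroup is the function field of a flag variety, and the whole field is a ΠΣ-tower over it. The flag variety is projective and has no special polynomials, so rational solutions over it are easy to find.

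To climb the tower by the method of [2], one also needs hypergeometric solutions over the flag variety. These require a degree bound, Theorem 6, which plays the role of Fuchs' relation. Formal solutions at infinity give part of the bound. The rest comes from the finite singularities, together with an effective bound on the *number* of zeros of certain P-recursive sequences. We never need to locate those zeros.

## 2. Tools

We freely use effective algebra in finitely generated extensions of $C$: factorization, primary decomposition, elimination, and linear or algebraic relations over a given subfield. Multiplicative relations in $C$ are also computable. Indeed, the linear condition $\sum n_i\,dc_i/c_i=0$ on differentials over $\mathbb Q$ reduces the problem to number fields, where Ge's algorithm [13] applies.

*Passing to a power* means replacing $\sigma$ by $\sigma^s$, and the generator $x$ of $K$ by $x/s$. Periodic elements of $F$ are algebraic over $F^\sigma$, and so are constants algebraic over $F$. Thus, if $F^\sigma$ is algebraically closed, neither powers nor algebraic extensions create constants.

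### Modules

A *module* over a difference field $k$ is a finite-dimensional $k$-space with a bijective σ-semilinear map $\Phi$. In coordinates, $\Phi y=B\sigma(y)$. An *eigenvalue* is an $r\in k^*$ with $\Phi y=ry$ for some $y\ne0$. Write $r\sim r'$ if $r/r'=\sigma(g)/g$ for some $g\in k^*$. We consider four tasks.

- **(R)** Compute a basis of the fixed vectors of a module.
- **(H)** Compute a finite set meeting every $\sim$-class of eigenvalues of a module.
- **(M)** Given $r_1,\dots,r_d\in k^*$, compute $\{n\in\mathbb Z^d:\prod r_i^{n_i}\sim1\}$.
- **(O)** Given nonzero vectors $p,q$ of a module, compute $\{j\in\mathbb Z:\Phi^jp\in kq\}$.

By companion matrices and uncoupling, (R) is equivalent to solving parameterized scalar equations, and (H) to computing the "hypergeometric candidates" of [2]. Over $K$, tasks (R), (H) and (M) are solvable [1, 20, 18], and one can decide whether a module is simple [6].

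Let $k'\subset k$ be difference fields and $W$ a finite-dimensional $k'$-subspace of a $k$-module. The chain $W_0=W$, $W_{i+1}=W_i\cap\Phi W_i$ stabilizes at a computable $k'$-module, which we call the **core** of $W$. The core contains every $y\in W$ with $\Phi y\in k'y$.

### Results we cite

**(T1) Lifting** ([2, §6], restated in [4, §3]). A computable difference field $k$ is *σ-computable* if the following hold:

1. Multivariate polynomials over $k$ can be factored.
2. For $s\ne0$, no root of unity other than $1$ has the form $\sigma^s(g)/g$.
3. Given $f,g\in k^*$ and $s\ne0$, and writing $f_n=\prod_{0\le i<n}\sigma^{si}f$, one can solve each of $f_n=g$ and $f_0+\dots+f_n=g$ for $n\ge0$.
4. Tasks (R), (H) and (M) are solvable.

Every ΠΣ-tower over a σ-computable field is σ-computable. Over such a field all hypergeometric solutions can be computed [2, Theorem 1].

**(T2) Karr's criteria** ([18]; see [2, §4]). Let $z\neq0$ lie in a difference field extension of $k$. If $\sigma z=\alpha z$ with $\alpha\in k$, then $k(z)$ is a ΠΣ-extension exactly when no positive power of $\alpha$ is $\sim1$. If $\sigma z=z+\beta$ with $\beta\in k$, it is one exactly when $\beta\notin(\sigma-1)k$. In a ΠΣ-extension, every nonzero prime ideal of $k[z]$ has an infinite σ-orbit, except $(z)$ in the product case.

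**(T3) Galois theory** ([22, Chapter 1]). A system $\sigma Y=AY$ over $K$ has a σ-simple Picard–Vessiot ring $R$ and a linear algebraic Galois group $H$, with $H/H^\circ$ cyclic. Submodules of modules built from the system by linear algebra correspond to $H$-stable subspaces. If $A\in\Gamma(K)$ for an algebraic group $\Gamma$ over $C$, one may take $H\subset\Gamma$.

Passing to a power preserves $H^\circ$, and a suitable power makes $R$ a domain. If $R$ is a domain, then $H$ is connected and $\operatorname{Frac}R$ has constants $C$. After a change of basis we then have $A\in H(K)$ and $R=K[H]$, with $(\sigma f)(x,g)=f(x+1,A(x)g)$.

Conversely, a difference domain generated over $K$ by a fundamental matrix and its inverse is a Picard–Vessiot ring if its fraction field has constants $C$.

**(T4) Formal solutions** ([21], [22, Chapter 6], [19, §2.4]). Let $\hat K=\bigcup_qC((x^{-1/q}))$. The $\sim$-class of
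$$cx^v\exp\Big(\sum_{\epsilon>0}c_\epsilon x^{-\epsilon}\Big)\in\hat K^*$$
is described exactly by $c$, $v$, the $c_\epsilon$ with $\epsilon<1$, and $c_1\bmod\mathbb Q$. Hence (M) is solvable in $\hat K$. For a scalar operator over $\hat K$, the Newton polygon method solves (H) from finitely many terms of the coefficients.

After passing to a power, finitely many given systems over $K$ have fundamental matrices of the form
$$Y=T\cdot\operatorname{diag}(e^{\mu_1},\dots,e^{\mu_d})\cdot\exp(\ell N). \tag{1}$$
Here $T\in\mathrm{GL}_d(\hat K)$, the matrix $N$ is constant and nilpotent, and $\mu_j\in\mathbb Z^\nu$. The indeterminates $\ell,e_1,\dots,e_\nu$ satisfy $\sigma\ell=\ell+\log(1+1/x)$ and $\sigma e_i=\alpha_ie_i$, where the $\alpha_i\in\hat K^*$ are multiplicatively independent modulo $\sim$. The field $\hat K(\ell,e)$ has constants $C$. All these data are computable, the series to any precision.

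We also need a standard lemma.

**Lemma 1.** Let $F\subset E$ be difference fields, and let $D$ be a field with $F^\sigma\subset D\subset E^\sigma$. Then $F$ and $D$ are linearly disjoint over $F^\sigma$. For $B\in\mathrm{GL}_m(F)$, the fixed vectors of $B\sigma$ in $(FD)^m$ are spanned over $D$ by those in $F^m$.

*Proof.* In a nonzero σ-ideal of $F\otimes_{F^\sigma}D$, take a shortest nonzero tensor, normalized so that one coefficient from $F$ is $1$. Applying $\sigma-1$ shows that it lies in $D$. So this ring is σ-simple and embeds in $E$. The denominators of a fixed vector form a nonzero σ-ideal, so the vector has entries in $F\otimes D$. Now expand it in a basis of $D$ over $F^\sigma$. ∎

## 3. The orbit problem

The next lemma develops the idea of comparing annihilating operators from [7, §3.2].

**Lemma 2.** Suppose that $k^\sigma=C$, and that for $a\in k\setminus C$ and $b\in k$ one can find the integer $j$, if any, with $\sigma^ja=b$. Then (O) is solvable over $(k,\sigma^s)$ for every $s\neq0$. In particular, it is solvable over $K$.

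*Proof.* There is at most one such $j$, and the hypothesis passes to nonzero powers of σ. We induct, for all powers at once, on the order $d$ of the minimal relation
$$\Phi^dp=\sum_{i\in I}a_i\Phi^ip,\qquad 0\in I\subset\{0,\dots,d-1\},\quad a_i\ne0 .$$
Let $\delta=\gcd\{d-i:i\in I\}$. If $\delta>1$, then $p$ has order $d/\delta$ for $\Phi^\delta$, and we treat the residue classes of $j$ modulo $\delta$ by induction.

Suppose $\delta=1$. Let $\mathbb Z[X^{\pm1}]$ act on $k^*$ by $a^X=\sigma a$. By Euclid's algorithm, the polynomials $P_i=(X^d-X^i)/(X-1)$ satisfy $\sum_{i\in I} G_iP_i=1$ for some $G_i\in\mathbb Z[X^{\pm1}]$. Put
$$\kappa=\prod_{i\in I} a_i^{G_i},\qquad a_i^*=a_i\kappa^{-P_i}.$$
Replacing $p$ by $gp$ multiplies $a_i$ by $g^{(X-1)P_i}$ and $\kappa$ by $g^{X-1}$. So $a_i^*$ depends only on the line $kp$. Replacing $p$ by $\Phi^jp$ replaces $a_i^*$ by $\sigma^ja_i^*$.

If $q$ has a different $d$ or $I$, there is no solution. Otherwise, if some $a_i^*\notin C$, comparison with the corresponding invariant of $q$ leaves at most one candidate $j$, which we test.

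Suppose all $a_i^*\in C$, and put $\Psi=\kappa^{-1}\Phi$. Then $k\Psi^jp=k\Phi^jp$ and $\Psi^dp=\sum a_i^*\Psi^ip$. There is no solution unless $q$ can be rescaled to $h(\Psi)p$ with $h\in C[X]$. In that case we must solve
$$X^j\equiv c\,h(X)\pmod{X^d-\textstyle\sum a_i^*X^i},\qquad c\in C^*.$$
We may assume that $h$ vanishes at no root of the modulus. A multiple root $\zeta$ forces $j=\zeta h'(\zeta)/h(\zeta)$. If all roots are simple, the condition is $(\zeta/\zeta')^j=h(\zeta)/h(\zeta')$ for all roots $\zeta,\zeta'$. This is solved by computing multiplicative relations in $C$. ∎

## 4. Flag fields

Let $G$ be a connected semisimple adjoint group over $C$, of rank $\rho\ge0$. Let $\tilde G$ be its simply connected cover, with fundamental representations $V_1,\dots,V_\rho$. Let $Z\subset\bigoplus V_i$ be the closure of the orbit of a sum of highest weight vectors.

The following facts are classical [15]. The ring $C[Z]$ is the ring of invariants in $C[\tilde G]$ of a maximal unipotent subgroup, and it is factorial. It is graded by $\mathbb N^\rho$, with the coordinates on $V_i$ in degree $\omega_i$, the $i$th unit vector. Each graded piece is an irreducible representation, of dimension at least $2$ in nonzero degree. The homogeneous fractions of degree zero form the function field of the flag variety of $G$.

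Let $\Gamma$ be generated by $\tilde G$ and the scalars on each $V_i$. It acts on $Z$ and is an extension of $G$ by $\mathbb G_m^\rho$. An element $A=(A_1,\dots,A_\rho)\in\Gamma(K)$ defines a graded automorphism of
$$S=K\otimes_C C[Z]=\bigoplus_\lambda S_\lambda,\qquad(\sigma h)(x,z)=h(x+1,A(x)z).$$
If the Galois group of $\sigma Y=AY$ maps onto $G$, we call $S$ a **flag ring**, and its field $k$ of homogeneous fractions of degree zero a **flag field**. This condition is preserved by passing to a power, by multiplying the $A_i$ by elements of $K^*$, and by extending the constants.

The ring $S$ is factorial, with units $K^*$. "Prime" will mean a homogeneous prime element up to units. Homogeneous elements can be factored by primary decomposition.

**Lemma 3.**

(a) One can decide whether $A$ defines a flag ring.

(b) In a flag ring, every $S_\lambda$ is a simple $K$-module for every power of σ. Every prime has an infinite orbit, and $k^\sigma=C$.

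*Proof.* (a) Let $H\subset G$ be the image of the Galois group, and let $\mathfrak g_i$ be the simple ideals of $\operatorname{Lie}G$. We claim that $H=G$ exactly when the adjoint modules $K\otimes\mathfrak g_i$ are simple and pairwise nonisomorphic. This condition is decidable, and it is clearly necessary.

If it holds, the $H$-stable subspace $\operatorname{Lie}H$ is a sum of some of the $\mathfrak g_i$. Suppose $\mathfrak g_i$ is missing. Then $H^\circ$ acts trivially on $\mathfrak g_i$, so the cyclic group $H/H^\circ$ acts irreducibly on it. This is impossible because $\dim\mathfrak g_i\ge3$.

(b) The identity component of the Galois group maps onto $G$, so it acts irreducibly on $C[Z]_\lambda$. This gives simplicity. A periodic prime would span a proper nonzero submodule of some $S_\lambda$ for a power of σ. Finally, only periodic primes can occur in a constant, so $k^\sigma\subset K$. ∎

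## 5. The degree bound

### 5.1 Counting zeros

Call a module over $K$ or $\hat K$ **tame** if, over $\hat K$, it has a filtration with trivial one-dimensional quotients. Tameness passes to subquotients, sums and tensor products. It is also preserved by $x\mapsto x+\xi$ and by the reflection $(x,\sigma)\mapsto(-x,\sigma^{-1})$. An operator $L$ with nonzero constant term is tame if its module $K[\sigma]/K[\sigma]L$ is.

The next proof is a discrete disconjugacy argument in the tradition of Pólya and de la Vallée Poussin.

**Lemma 4.** Given a tame operator $L$, one can compute $J$ and $n$ such that, for every $j_0\ge J$, every nonzero solution $(u(j))_{j\ge j_0}$ has at most $n$ zeros.

*Proof.* Embed $C$ in $\mathbb C$ by sending a transcendence basis to algebraically independent computable reals. Then $C\cap\mathbb R$ is a computable real closed field. Replace $L$ by the least common left multiple of $L$ and its conjugate, and $u$ by a nonzero real or imaginary part. We may thus assume that $L$ and $u$ are real. We take $J$ beyond all poles that occur.

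Normalize $L$ as a monic polynomial of degree $d$ in $\theta=x(\sigma-1)$. By tameness it has a nonzero solution $h\in\hat K$, which we may take real. Thus $\theta-\theta(h)/h$ is a right factor, and its cofactor is again real and tame. Hence
$$L=(\theta-\hat b_d)\cdots(\theta-\hat b_1),\qquad\hat b_i\in(C\cap\mathbb R)[[x^{-1/q}]].$$
Let $b_i$ be truncations of the $\hat b_i$. Put $L_0=1$ and $L_i=(\theta-b_i)L_{i-1}$, and write $L_d-L=\sum_{i<d}\varepsilon_iL_i$. Long truncations make the $\varepsilon_i$ vanish to any prescribed order at infinity. So there are truncations and integers $M\ge1$, $J>M+1$ such that, for all real $x\ge J$,
$$|b_i|\le M,\qquad\sum_i|\varepsilon_i|\le x^{-2M-3},\qquad(1+1/x)^{-M-2}\le1-\frac{M+1}x. \tag{2}$$
These conditions are semialgebraic, so suitable data can be found by search. We show that $u$ has fewer than $2^d$ zeros.

Put $u_i=L_iu$. Then $u_d=\sum_{i<d}\varepsilon_iu_i$ and
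$$u_i(j+1)=\Big(1+\frac{b_{i+1}(j)}j\Big)u_i(j)+\frac{u_{i+1}(j)}j\qquad(i<d). \tag{3}$$
Normalize $\max_{i<d}|u_i(j_0)|=1$. By (2) and (3), the maximum of $|u_i(j)|$ over $i<d$ grows by a factor of at most $1+(M+1)/j$ at step $j$. It is therefore at most $j^{M+1}$, and so $|u_d(j)|\le j^{-M-2}$.

Call $j$ a *node* of $u_i$ if $u_i(j)u_i(j+1)\le0$. If $\zeta$ and $\zeta'\ge\zeta+2$ are nodes of $u_i$, then $u_{i+1}$ has a node in $[\zeta,\zeta')$. Otherwise $u_{i+1}$ is, say, positive on $[\zeta,\zeta']$. Then (3) gives $u_i(\zeta+1)\ge0$ and $u_i>0$ on $[\zeta+2,\zeta'+1]$, which is impossible.

Thus $2m+1$ nodes of $u_i$ yield $m$ nodes of $u_{i+1}$, none before the first of the given nodes. If $u$ has $2^d$ zeros, we obtain $\zeta_0\le\dots\le\zeta_{d-1}$ with $\zeta_i$ a node of $u_i$.

We claim that $|u_i(j)|\le j^{-M-2}$ for $j_0\le j\le\zeta_i$. Use descending induction on $i$, and then on $j$. For $j<\zeta_i$, (3) and (2) give
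$$(1-M/j)|u_i(j)|\le(j+1)^{-M-2}+j^{-M-3}\le(1-M/j)\,j^{-M-2}.$$
For $j=\zeta_i$ the same estimate holds without the term $(j+1)^{-M-2}$, because $u_i(j)u_i(j+1)\le0$. This proves the claim. At $j=j_0$ it contradicts the normalization. ∎

### 5.2 The tame case

Let $S$ be a flag ring. Let $I$ be a set of indices such that, for $i\in I$, the system $\sigma Y=A_iY$ has a fundamental matrix $Y_i=T_i\exp(\ell N_i)$. Then $S_\lambda$ is tame for $\lambda\in\mathbb N^I$. Let $k'$ be the field of degree-zero fractions of $\bigoplus_{\lambda\in\mathbb N^I}S_\lambda$.

In this case formal solutions give no information on degrees. The case cannot be avoided: by [11], every connected group is the Galois group of a system with matrix $1+O(x^{-2})$.

**Proposition 5.** Given $B\in\mathrm{GL}_m(k')$, one can compute a bound on those $\lambda\in\mathbb N^I$ for which $B\sigma(y)=ry$ has a solution with $r\in K^*$ and $0\ne y\in(k'S_\lambda)^m$.

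*Proof.* We adapt van Hoeij's valuation growths [16]. The valuation of a vector means the minimum over its entries.

**Step 1: two families of valuations.** For $\xi\in C$ and $h\in S$, let $v_\xi(h)$ be the least order at $x=\xi$ of the coefficients of $h$ in a $C$-basis of $C[Z]$. This is a valuation. Unless $\xi$ is a pole of $A$ or $A^{-1}$, we have $v_\xi(\sigma h)=v_{\xi+1}(h)$.

Let $\Xi$ be a set of representatives of these poles modulo $\mathbb Z$, and fix $\xi\in\Xi$. For $j\in\mathbb Z$, define computable valuations
$$v_j^\pm(h)=v_{\xi+j\pm n}(\sigma^{\mp n}h)\qquad(n\gg0).$$
Both restrict on $K$ to the order at $\xi+j$. Moreover,
$$v_j^\pm(\sigma h)=v_{j+1}^\pm(h),\qquad v_j^\pm=v_{\xi+j}\ \text{ for }\pm j\gg0 .$$
Let $a(\lambda)$ and $b(\lambda)$ be the minimum and maximum of $v_j^--v_j^+$ on $S_\lambda\setminus\{0\}$. They do not depend on $j$. They are finite, and are computed from the elementary divisors of the two lattices $\{v_0^\pm\ge0\}$.

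**Step 2: the extreme values are typical.** Let $\lambda\in\mathbb N^I$ and $0\ne h\in S_\lambda$. We claim that one can compute $J_h$ and $n_h$ such that:

- for $j\ge J_h$, we have $v_j^+(h)=0$, and $v_j^-(h)\neq a(\lambda)$ for at most $n_h$ such $j$;
- for $j\le-J_h$, we have $v_j^-(h)=0$, and $v_j^+(h)\neq-b(\lambda)$ for at most $n_h$ such $j$.

By reflection it suffices to prove the first assertion. Let $\Lambda=\{f\in S_\lambda:v_0^+(f)\ge0\}$. The elements of $\Lambda$ with $v_0^->a(\lambda)$ form a proper $C$-subspace containing $(x-\xi)\Lambda$. Choose a nonzero $C$-linear form $\eta$ on $\Lambda$ that vanishes on this subspace.

For $f\in S_\lambda$, the value $u_f(j)=\eta(\sigma^jf)$ is defined once $v_j^+(f)\ge0$, hence for all $j$ beyond a computable index. For large $j$,
$$u_{\sigma f}(j)=u_f(j+1),\qquad u_{cf}(j)=c(\xi+j)u_f(j)\quad(c\in K).$$
So the $f$ for which $u_f$ is eventually zero form a submodule. It is proper: for each large $j$, a fixed basis of $C[Z]_\lambda$ generates the lattice $\{v_j^+\ge0\}$, so some basis element has $u_f(j)\neq0$. By simplicity, this submodule is zero.

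Thus $u_h$ is not eventually zero. Beyond a computable index it satisfies the minimal operator of $h$, evaluated at $x=\xi+j$. That operator is tame, so Lemma 4 bounds the number of zeros of $u_h$. Whenever $v_j^+(h)=0$ and $u_h(j)\ne0$, we have $v_j^-(h)=a(\lambda)$. This proves the claim.

The claim has two consequences. First, applying it to products shows that $a$ and $b$ are additive on $\mathbb N^I$. Second, for $f\in k'^*$ one can compute an upper bound for
$$\sum_{j\in\mathbb Z}\big(|v_j^+(f)|+|v_j^-(f)|\big). \tag{4}$$
Indeed, write $f=h/h'$ with $h,h'\in S_\lambda$. Outside a computable interval, at most $2(n_h+n_{h'})$ summands are nonzero, and each is at most $b(\lambda)-a(\lambda)$.

**Step 3: the inequality.** Let $\beta_j^\pm$ be the largest absolute value of $v_j^\pm$ on the nonzero entries of $B$ and $B^{-1}$. The equation $B\sigma y=ry$ gives
$$|v_j^\pm(r)+v_j^\pm(y)-v_{j+1}^\pm(y)|\le\beta_j^\pm .$$
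Since $r\in K$, we have $v_j^+(r)=v_j^-(r)$. Hence $d_j=v_j^-(y)-v_j^+(y)$ satisfies $|d_j-d_{j+1}|\le\beta_j^++\beta_j^-$. By Step 2, $d_j=a(\lambda)$ for $j\gg0$ and $d_j=b(\lambda)$ for $j\ll0$. Therefore
$$\sum_{i\in I}\lambda_i\big(b(\omega_i)-a(\omega_i)\big)\le\sum_{j\in\mathbb Z}(\beta_j^++\beta_j^-).$$
By the bound for (4), the right side has a computable bound independent of $\lambda$, $r$ and $y$. All terms on the left are nonnegative. It remains to show that for each $i\in I$ some $\xi\in\Xi$ has $b(\omega_i)>a(\omega_i)$.

**Step 4: positivity.** Suppose instead that, for every $\xi\in\Xi$, the difference $v_j^--v_j^+$ is a constant $a_\xi$ on $S_{\omega_i}\setminus\{0\}$. Define $w_{\xi+j}=v_j^+$ for $j>0$ and $w_{\xi+j}=v_j^-$ for $j\le0$. Put $w_\gamma=v_\gamma$ for $\gamma\notin\Xi+\mathbb Z$. With $c=\prod_{\xi\in\Xi}(x-\xi)^{-a_\xi}$, we get
$$w_\gamma(c\,\sigma h)=w_{\gamma+1}(h)\qquad(\gamma\in C,\ h\in S_{\omega_i}).$$
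So $c\sigma$ maps the $C[x]$-lattice $\Lambda'=\{h\in S_{\omega_i}:w_\gamma(h)\ge0\text{ for all }\gamma\}$ bijectively to itself. Its determinant in a basis of $\Lambda'$ is therefore constant. Since $\det A_i=\sigma(\det T_i)/\det T_i$ has degree zero in $x$, it follows that $\deg c=0$.

The matrices $\sigma^j(Y_i)Y_i^{-1}$ of the maps $\sigma^j$ have bounded degree in $x$. Hence, for $0\ne h\in\Lambda'$, the vectors $(c\sigma)^jh$ have polynomial coordinates of bounded degree. They span a finite-dimensional $C$-space, on which $c\sigma$ has an eigenvector. This eigenvector spans a one-dimensional submodule of $S_{\omega_i}$, contradicting Lemma 3. ∎

### 5.3 The general case

**Theorem 6.** Let $S$ be a flag ring with flag field $k$, and let $B\in\mathrm{GL}_m(k)$. One can compute a bound on those $\lambda\in\mathbb N^\rho$ for which
$$B\sigma(y)=ry \tag{5}$$
has a solution with $r\in K^*$ and $0\neq y\in S_\lambda^m$.

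*Proof.* If we pass to a power or rescale the $A_i$, then $y$ still satisfies an equation of the form (5) with a computable matrix. So assume that each $A_i$ has a fundamental matrix $Y_i$ as in (1). Let $\mu_i^+$ and $\mu_i^-$ be the lexicographically largest and smallest exponents of $e$ in $Y_i$. Put
$$\mu^\pm(\lambda)=\sum_i\lambda_i\mu_i^\pm,\qquad I=\{i:\mu_i^+=\mu_i^-\}.$$

**Step 1: a formal solution on $Z$.** Let $Y=\bigoplus Y_i$. Since $A$ preserves $Z$, the ideal of the variety $Z'=Y^{-1}Z$ over $\hat K(\ell,e)$ is stable under σ acting on coefficients. Its reduced Gröbner basis therefore has constant coefficients. So $Z'$ is defined over $C$. It is irreducible of dimension $\dim Z$ and lies in no hyperplane through the origin.

To compute $Z'$, substitute $Yw$ into the equations of $Z$ and list the coefficients of the resulting series. These are polynomials in $w$ over $C$, and finitely many of them define $Z'$. We stop as soon as their zero set is irreducible of dimension $\dim Z$.

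Choose $w\in Z'(C)$ with all coordinates nonzero. Evaluation at $Yw$ is a difference homomorphism $\iota:S\to\hat K[\ell,e^{\pm1}]$.

**Step 2: two embeddings of $k$ in $\hat K$.** For each sign, order the monomials $e^\mu\ell^n$ lexicographically by $(\pm\mu,n)$. Let $M_i^\pm$ be the largest monomial occurring in $Y_iw_i$. By the choice of $w$, its exponent of $e$ is $\mu_i^\pm$.

For $h\in S_\lambda$, let $\psi_\pm(h)\in\hat K$ be the coefficient of $\prod_i(M_i^\pm)^{\lambda_i}$ in $\iota(h)$. No larger monomial occurs in $\iota(S_\lambda)$. Hence $\psi_\pm$ is multiplicative, $K$-linear and nonzero on each $S_\lambda$, and
$$\psi_\pm(\sigma h)=\alpha^{\mu^\pm(\lambda)}\,\sigma(\psi_\pm h).$$
Its kernel on $S_\lambda$ is thus a proper submodule, so it is zero. Therefore $\psi_\pm$ induces a difference embedding $k\to\hat K$, computable to any precision.

**Step 3: bounding $\lambda_i$ for $i\notin I$.** Applying $\psi_\pm$ to (5) shows that $r\alpha^{-\mu^\pm(\lambda)}$ is an eigenvalue of $\psi_\pm(B)\sigma$. Uncouple the system over $k$ and apply (T4). This gives a finite list of possible $\sim$-classes for each sign.

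Dividing eliminates $r$ and gives a finite list of classes for $\alpha^{\mu^+(\lambda)-\mu^-(\lambda)}$. The $\alpha_i$ are independent modulo $\sim$, so (M) yields a finite list of possible values of
$$\sum_{i\notin I}\lambda_i(\mu_i^+-\mu_i^-)\in\mathbb Z^\nu .$$
The finitely many vectors $\mu_i^+-\mu_i^-$ with $i\notin I$ are lexicographically positive. Some linear form is positive on all of them, and it bounds $\lambda_i$ for $i\notin I$.

**Step 4: bounding $\lambda_i$ for $i\in I$.** For $i\in I$, put $d=\dim V_i$ and $\mu=\mu_i^\pm$. Taking determinants in (1) gives $\alpha^{d\mu}\sim\det A_i\in K^*$. So the class of $\alpha^\mu$ has $v\in\frac1d\mathbb Z$ and $c_\epsilon=0$ for $\epsilon<1$. After passing to a further power, this class contains an element $cx^v(1+c_1/x)$ of $K^*$. Divide $A_i$ by that element. Then $I$ satisfies the hypothesis of §5.2.

Write $\lambda=\lambda'+\lambda''$, with $\lambda'\in\mathbb N^I$ and $\lambda''$ supported outside $I$. Fix one of the finitely many possible $\lambda''$. Compute the core of the $k'$-space $(k'S_{\lambda''})^m\subset(\operatorname{Frac}S)^m$ under $B\sigma$, and let $B'$ be its matrix. This matrix does not depend on $\lambda'$.

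Take $0\neq h\in S_{\lambda'}$. Since $S_\lambda=S_{\lambda'}S_{\lambda''}$, the vector $y/h$ lies in $(k'S_{\lambda''})^m$. It has eigenvalue $rh/\sigma h\in k'$, so it lies in the core. Its coordinate vector, multiplied by $h$, is a nonzero solution of $B'\sigma y'=ry'$ with entries in $k'S_{\lambda'}$. Proposition 5 now bounds $\lambda'$. ∎

## 6. Algorithms in flag fields

**Theorem 7.** Every flag field $k$ is σ-computable.

*Proof.* Condition 1 of (T1) holds because $k$ is finitely generated over $C$. Condition 2 holds because periodic elements of $k$ are constant.

By Lemma 2 over $K$, we can decide whether two primes lie in the same orbit, and find the unique shift between them. Any $a\in k\setminus K$ involves some prime $p$. If $\sigma^ja=b$, then $\sigma^jp$ occurs in $b$, which leaves finitely many computable candidates for $j$. The case $a\in K\setminus C$ is elementary. So Lemma 2 applies to $k$.

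Condition 3 follows by applying (O), with $p=(1,1)$ and $q=(1,g)$, to the maps
$$(a,b)\mapsto(\sigma^sa,\ f\sigma^sb),\qquad(a,b)\mapsto(\sigma^sa,\ \sigma^sa+f\sigma^sb).$$

**Task (M).** Choose one prime $p_j$ in each orbit that meets the $r_i$. Write
$$r_i=c_i\,\frac{\sigma g_i}{g_i}\prod_jp_j^{m_{ij}},$$
with $c_i\in K^*$ and homogeneous fractions $g_i$. We claim that $\prod r_i^{n_i}\sim1$ exactly when
$$\sum_in_im_{ij}=0\ \text{ for all }j,\qquad\sum_in_i\deg g_i=0,\qquad\prod_ic_i^{n_i}\sim1\text{ in }K .$$
These conditions are computable and clearly sufficient.

Conversely, suppose $\prod r_i^{n_i}=\sigma g/g$ with $g\in k^*$. Summing multiplicities along each orbit gives the first condition. Then $h=g/\prod g_i^{n_i}$ satisfies $\sigma h/h\in K$. All orbits are infinite, so $h\in K$. This gives the other two conditions.

For the remaining tasks let $\Phi=B\sigma$. For a prime $p$, let $\beta_p$ be the largest absolute value of $v_p$ on the nonzero entries of $B$ and $B^{-1}$. It vanishes outside a known finite set of primes.

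**Task (R).** We use Abramov's denominator argument. A fixed vector $y\ne0$ satisfies
$$|v_p(y)-v_{\sigma^{-1}p}(y)|\le\beta_p .$$
Also, $v_p(y)=0$ far out in both directions along each orbit. So $v_p(y)$ vanishes outside a computable finite set of primes and is at least $-\sum_{p'}\beta_{p'}$ everywhere. We obtain a homogeneous $h$ such that every fixed vector lies in $h^{-1}S_{\deg h}^m$. Apply (R) over $K$ to the core of this space.

**Task (H).** Every invariant line is spanned by a vector $y/h$, where $h\in S_\lambda$ and $y\in S_\lambda^m$ has coprime entries. Then $B\sigma y=ry$ with $r\in k^*$. The eigenvalue of $y/h$ is $rh/\sigma h$, and the class of $h/\sigma h$ depends only on $\lambda$.

Since $v_p(y)=v_p(\sigma y)=0$, we have $|v_p(r)|\le\beta_p$ for every $p$. So $r=r_0r_1$, with $r_0$ in a computable finite subset of $k^*$ and $r_1\in K^*$. For each $r_0$, Theorem 6 applied to $B/r_0$ leaves finitely many $\lambda$. For each of these, $r_1$ is an eigenvalue of the core of $S_\lambda^m$ under $r_0^{-1}B\sigma$. Task (H) over $K$ finishes the computation. ∎

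## 7. Proofs of Theorems A and B

Call a difference field **standard** if it is a ΠΣ-tower over a flag field. Its constant field $D$ may be the algebraic closure of any finitely generated extension of $C$.

Standard fields are σ-computable by Theorem 7 and (T1). They remain standard on passing to a power and, by Lemma 1, on extending the constants. They can be effectively enumerated: Lemma 3(a) certifies the flag field, and (T2), together with (M) and (R), certifies each further step.

**Lemma 8.** Every Picard–Vessiot field is standard.

*Proof.* Write the field as $E=K(H)$, with $H$ connected and $A\in H(K)$. Let $\mathcal B$ be a Borel subgroup of $H$, and let $G$ be the adjoint group of $H$ modulo its radical. Then $H/\mathcal B$ is the flag variety of $G$. The image of $A$ in $G(K)$ lifts to $\Gamma(K)$ by Hilbert's Theorem 90, and its adjoint system has Galois group $G$. So $E^{\mathcal B}=K(H/\mathcal B)$ is a flag field.

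Choose a normal series $\mathcal B=\mathcal B_0\supset\dots\supset\mathcal B_l=1$ with quotients $\mathbb G_m$ or $\mathbb G_a$. Each torsor $H/\mathcal B_{i+1}\to H/\mathcal B_i$ is generically trivial. Hence $E^{\mathcal B_{i+1}}=E^{\mathcal B_i}(z)$ for a transcendental element $z$, on which $\mathcal B_i$ acts by constant scalings or by constant translations.

Since σ commutes with right translations, $\sigma z/z$ or $\sigma z-z$ is $\mathcal B_i$-invariant. There are no new constants because $E^\sigma=C$. ∎

**Proof of Theorem B.** By Lemma 8 the given tower is standard, hence σ-computable. An explicit isomorphism with a standard field is found by enumerating standard fields and images of the generators. ∎

To allow algebraic relations among products, we need one more closure property.

**Lemma 9.** Let $E$ be standard, and let $z\neq0$ lie in a difference field extension. If $\sigma z/z\in E$ and $z^n\in E$ for some $n\geq1$, then $E(z)$ is standard.

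*Proof.* The extension is algebraic, so it has no new constants. We may assume that $n$ is prime. Put $g=z^n$, so that $\sigma g/g$ is an $n$th power in $E$. We induct on the height of the tower.

If $E$ is a flag field, the multiplicities in $g$ are constant modulo $n$ along each orbit of primes. The orbits are infinite, so all multiplicities are divisible by $n$. Thus $g=ch^n$ with $c\in K^*$ and $h\in E$. The same argument in $C[x]$ shows that $c$ is an $n$th power. So $z\in E$.

Now let $E=E'(t)$ be the last step of the tower. By the same argument and (T2), we may divide $z$ by an element of $E$ so that $z^n=g't^a$. Here $g'\in E'$ and $0\le a<n$, with $a=0$ if $t$ is a sum. Then $\sigma z/z\in E$ is algebraic over $E'$, so it lies in $E'$.

If $a=0$, then $E'(z)$ is standard by induction, and so is $E(z)=E'(z)(t)$. Otherwise choose integers with $aa'-bn=1$, and replace $z$ by $z^{a'}t^{-b}$. This preserves $E(z)$ and makes $a=1$. Then $E(z)=E'(z)$ is a ΠΣ-extension of $E'$. ∎

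**Lemma 10.** Given an admissible field $F$, one can compute $s\geq 1$, a standard field $E$, and a difference embedding $(F,\sigma^s)\to E$ over $C$.

*Proof.* A proposed embedding can be checked by elimination. So by enumeration it suffices to prove existence.

Two difference field extensions of a common field, one of them finitely generated, embed in a common extension after passing to a power. Indeed, their tensor product is Noetherian, so a power of σ fixes one of its minimal primes. We call this amalgamation.

Pass to a power for which $\sigma Y=AY$ has a Picard–Vessiot field $E$, and amalgamate $E$ with $K(t)$. The vector $c=Y^{-1}t$ is constant. By Lemma 1, $E(t)=E(c)$ embeds in the extension of $E$ to the constants $\overline{C(c)}$. That field is standard by Lemma 8.

Now suppose that the field preceding $z=z_i$ lies in a standard field $E$ with constants $D$. Amalgamate to form $E(z)$. If Karr's criterion holds, then $E(z)$ is standard.

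Otherwise some $c=z-g$ or $c=z^n/g$, with $g\in E$, is constant. If $c\notin D$, extend the constants of $E$ to $\overline{D(c)}$ and amalgamate with $E(z)$ over $E(c)$. We may therefore assume that $c\in E$. In the sum case this gives $z\in E$. In the product case Lemma 9 applies. ∎

**Proof of Theorem A.** Put $\tau=\sigma^s$, and regard $(F,\tau)$ as a subfield of the field $E$ of Lemma 10. Let $D$ be the constant field of $E$.

*Constants.* Compute the reduced Gröbner basis of the ideal of relations over $D$ among the generators $x,t,z$ of $F$. Let $\gamma_1,\dots,\gamma_q$ be its coefficients. By Lemma 1, the ideal is defined over $F^\tau$, so $\gamma_i\in F^\tau$. Since the ideal is defined over $C(\gamma)$, the fields $F$ and $D$ are linearly disjoint over $C(\gamma)$. Hence
$$F^\tau=F\cap D=C(\gamma).$$
The extension $F^\tau/F^\sigma$ is Galois of degree at most $s$, with group generated by σ. So $F^\sigma$ is generated over $C$ by the coefficients of
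$$\prod_{0\le j<s}\Big(X_0-\sum_iX_i\,\sigma^j\gamma_i\Big).$$

*Equations.* It suffices to solve (R) for $\Phi=B\sigma$ with $B\in\mathrm{GL}_m(F)$. Compute the $D$-space $W$ of fixed vectors of $\Phi^s$ in $E^m$.

Next compute $W\cap(FD)^m$. To do so, expand the entries of a basis of $W$ in an $FD$-linearly independent family containing $1$, and require the other coefficients to vanish. This gives linear equations for unknowns in $D$.

By Lemma 1, the $D$-dimension of $W\cap(FD)^m$ equals the $F^\tau$-dimension of
$$W_F=\{y\in F^m:\Phi^sy=y\}.$$
Knowing this dimension, we find a basis $y_1,\dots,y_h$ of $W_F$ by enumerating $F^m$.

Finally, $\frac1s\sum_{0\le j<s}\Phi^j$ is an $F^\sigma$-linear projection from $W_F$ onto the fixed space of $\Phi$. The vectors $\gamma_1^{n_1}\cdots\gamma_q^{n_q}y_i$ with all exponents in $[0,s)$ span $W_F$ over $F^\sigma$. Project them and extract a basis. ∎

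## 8. Sequences and special polynomials

**Proof of Theorem C.** Work in the ring of sequences modulo eventual equality. Put $Y(j)=A(j-1)\cdots A(j_0)$. Then $R=K[Y,Y^{-1}]$ is a Picard–Vessiot ring [22, Proposition 4.1], and it contains $K[u]$. For a suitable $s$, its restriction to the progression $j_0+s\mathbb N$ is a domain and a Picard–Vessiot ring for $\sigma^s$.

**Step 1: the algebraic relations.** For $C=\overline{\mathbb Q}$ one could use [10]. In general, let $X$ be a matrix of indeterminates with $\sigma X=AX$. Search for $s$ and a $\sigma^s$-stable prime ideal $\mathfrak m\subset K[X,1/\det X]$ with two properties:

1. Its residue field has $\sigma^s$-constants $C$.
2. Each of its elements vanishes at $(j,Y(j))$ for all large $j$ in the progression.

The first property is decidable by Theorem A. For the second, take a finite-dimensional $\sigma^s$-submodule that generates $\mathfrak m$. The values of a basis satisfy an invertible first-order system over $K$. It is therefore enough to test one index beyond all singularities.

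The true ideal of relations has both properties for a suitable $s$, so the search ends. By (T3), any ideal with the first property is a maximal $\sigma^s$-ideal. Hence the ideal found is the full ideal of relations on its progression.

Elimination gives the prime ideal $\mathfrak p\subset K[t]$ of relations of $u$ on that progression. The ideals for the other residue classes are its shifts. Let $s'$ be its period under σ. The total ring of fractions $\mathcal Q$ of $K[u]$ is then a product of $s'$ fields, permuted cyclically by σ.

**Step 2: the algebraic equation.** By hypothesis, $f=P(x,u)/Q(x,u)$ lies in $\mathcal Q$. The equation $\sigma g-g=f$ is solvable in $\mathcal Q$ exactly when
$$\sigma^{s'}g-g=\sum_{0\le i<s'}\sigma^if$$
is solvable in $\operatorname{Frac}(K[t]/\mathfrak p)$. Indeed, the first equation determines all components of $g$ from one of them, and the second is its consistency condition. Theorem A decides this.

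**Step 3: denominators that do not vanish.** A closed form $U/V$ as in the theorem gives a solution in $\mathcal Q$. Conversely, let $g\in\mathcal Q$ be a solution. We must find a denominator for $g$ with only finitely many zeros.

Let $\mathcal T$ be obtained from $K[u]$ by inverting all shifts of $Q(x,u)$. This is both a ring of sequences and a subring of $\mathcal Q$. The nonzero ideal $\{V\in\mathcal T:Vg\in\mathcal T\}$ is σ-stable, because
$$\sigma(V)g=\sigma(Vg)-\sigma(V)f .$$
The ring $R\mathcal T$ is a localization of $R$, so it is σ-simple. Hence finitely many elements $V_i$ of this ideal generate the unit ideal of $R\mathcal T$. In particular, they have no common zero for large $j$. After clearing denominators we may assume that $V_i,V_ig\in K[u]$.

All values $V_i(j)$ lie in one finitely generated subfield $C_0\subset C$. Choose $c_i\in C$ linearly independent over $C_0$. Then $V=\sum c_iV_i$ is eventually nonzero, and $U=Vg\in K[u]$. The given sum differs from $U/V$ by an eventually constant sequence. Absorb this constant into $U$ and clear denominators in $x$. ∎

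**Proof of Theorem D.** By Step 1 above, we can compute a power of σ and a Picard–Vessiot ring $R=K[Y,Y^{-1}]$ for it that is a domain. Passing to this power changes neither the special polynomials nor the constants.

In coordinates with $A\in H(K)$, every $H$-invariant function in $C(t)$ is a constant of $F$, so it lies in $C$. By Rosenlicht's theorem, $H$ has a dense orbit in $C^n$. We can therefore find by search a vector $c\in C^n$ for which the morphism
$$\operatorname{Spec}R\to\mathbb A^n_K,\qquad t=Yc,$$
is dominant.

Let $p$ be irreducible and special. A product of $p$ and finitely many of its shifts generates a σ-stable ideal. The image of this product in the σ-simple ring $R$ is nonzero, so it is a unit. Thus the hypersurface $p=0$ misses the image of the morphism.

That image is dense and constructible. Hence $p=0$ is one of the finitely many irreducible components of the closure of its complement. Compute these components by elimination, and use Lemma 2 to test which hypersurfaces among them are periodic. ∎

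## References

1. S. A. Abramov, On the summation of rational functions, *USSR Comput. Math. Math. Phys.* 11 (1971); Rational solutions of linear differential and difference equations with polynomial coefficients, ibid. 29 (1989).
2. S. A. Abramov, M. Bronstein, M. Petkovšek, C. Schneider, On rational and hypergeometric solutions of linear ordinary difference equations in ΠΣ\*-field extensions, *J. Symbolic Comput.* 107 (2021), 23–66. arXiv:2005.04944.
3. S. A. Abramov, M. van Hoeij, Integration of solutions of linear functional equations, *Integral Transforms Spec. Funct.* 8 (1999).
4. J. Ablinger, C. Schneider, Solving linear difference equations with coefficients in rings with idempotent representations, *Proc. ISSAC 2021*. arXiv:2102.03307.
5. J. Blümlein, M. Round, C. Schneider, Refined holonomic summation algorithms in particle physics. arXiv:1706.03677.
6. M. Bronstein, M. Petkovšek, An introduction to pseudo-linear algebra, *Theoret. Comput. Sci.* 157 (1996).
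7. S. Chen, R. Feng, M. Kauers, X. Li, Parallel summation in P-recursive extensions, *Proc. ISSAC 2024*, 82–90.
8. F. Chyzak, An extension of Zeilberger's fast algorithm to general holonomic functions, *Discrete Math.* 217 (2000), 115–134.
9. L. Du, Y. Wei, Solutions to the first order difference equations in the multivariate difference field. arXiv:2401.13933.
10. R. Feng, On the computation of the Galois group of linear difference equations, *Math. Comp.* 87 (2018). arXiv:1503.02239.
11. R. Feng, Inverse problem in difference Galois theory. arXiv:2611.11397.
12. Y. Gao, J. Obrovsky, C. Schneider, Complete reductions and idempotent representations for RΠΣ\*-towers. arXiv:2609.24845.
13. G. Ge, *Algorithms related to multiplicative representations of algebraic numbers*, PhD thesis, Berkeley, 1993.
14. R. W. Gosper, Decision procedure for indefinite hypergeometric summation, *Proc. Natl. Acad. Sci. USA* 75 (1978), 40–42.
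15. F. D. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.
16. M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, *J. Pure Appl. Algebra* 139 (1999).
17. Q.-H. Hou, Y. Wei, Rational solutions to the first order difference equations in the bivariate difference field. arXiv:2401.11387.
18. M. Karr, Summation in finite terms, *J. ACM* 28 (1981), 305–350.
19. M. Kauers, *D-Finite Functions*, Springer, 2023.
20. M. Petkovšek, Hypergeometric solutions of linear recurrences with polynomial coefficients, *J. Symbolic Comput.* 14 (1992).
21. C. Praagman, The formal classification of linear difference operators, *Indag. Math.* 45 (1983).
22. M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.
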